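# A short proof of the moment asymptotics for the parabolic Anderson model with finitely many moving catalysts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ solve $\partial u/\partial t=\kappa\Delta u+\xi u$ on $\mathbb Z^d$, where $\xi$ counts $n$ independent random walks. Castell, Gün and Maillard proved that the annealed Lyapunov exponents of $u$ exist, and described their dependence on the parameters, the critical diffusion constants and the resulting intermittency. We give a short elementary proof of these results. Existence follows by counting the non-zero entries in the powers of a matrix and by Jensen's inequality, without large deviations. The other statements follow from a comparison with a one-particle problem, which also improves some of the bounds. A separate appendix proves the two conjectures made by these authors.

## 1 Introduction

### 1.1 Model

Fix $d,n\in\mathbb N$ and $\kappa,\rho\in[0,\infty)$, and let $\Delta g(v)=\sum_{w\sim v}[g(w)-g(v)]$ be the Laplacian of $\mathbb Z^d$. We study the equation

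$$\frac{\partial u}{\partial t}(v,t)=\kappa\Delta u(v,t)+\xi(v,t)u(v,t),\qquad u(\cdot,0)=1,\qquad \xi(v,t)=\sum_{k=1}^n\delta_v(Y_k(t)).$$

The catalysts $Y_1,\dots,Y_n$ are independent random walks with generator $\rho\Delta$, started at $0$. Expectation over them is written $\mathbb E$.

### 1.2 Lyapunov exponents and intermittency

If $X$ is a random walk with generator $\kappa\Delta$, the Feynman–Kac formula gives

$$u(v,t)=\mathrm E_v\exp\int_0^t\xi(X(s),t-s)\,ds.\tag{1.1}$$

In particular, $1\le u\le e^{nt}$. For $p\in\mathbb N$, the $p$-th annealed Lyapunov exponent is

$$\lambda_p=\lambda_p^{(n)}(\kappa,\rho)=\lim_{t\to\infty}\frac1{pt}\log\mathbb E[u(v,t)^p],\tag{1.2}$$

where we take $v=0$ unless stated otherwise. These numbers lie in $[0,n]$ and are non-decreasing in $p$ and $n$. For $p\ge2$, the system is called *$p$-intermittent* when $\lambda_p>\lambda_{p-1}$.

### 1.3 Literature

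Moment exponents for white-noise potentials were studied by Carmona and Molchanov [2] and by Greven and den Hollander [6]. Gärtner and den Hollander [5] considered a Poisson field of catalysts. For a single catalyst, Gärtner and Heydenreich [4] identified the exponents with the top of a spectrum, and Schnitzler and Wolff [10] obtained finer asymptotics.

The results reproved here are due to Castell, Gün and Maillard [3], and we know of no other proof for general $n$. They obtain existence by truncating to balls of radius $t\log t$, then applying the large deviation principle for occupation measures and Varadhan's lemma. Their later steps use discrete Gagliardo–Nirenberg inequalities, a second variational formula for the critical values, and a uniform integrability estimate in high dimension. None of these is needed below.

### 1.4 Main results

Theorems 1.1–1.4 are the four theorems of [3], in the same order.

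**Theorem 1.1 (Existence and first properties).** Let $d,n,p\in\mathbb N$.

(i) For all $\kappa,\rho\ge0$ and $v\in\mathbb Z^d$, the limit (1.2) exists and is finite. It does not depend on $v$ unless $\kappa=\rho=0$.

(ii) The map $(\kappa,\rho)\mapsto\lambda_p^{(n)}(\kappa,\rho)$ is continuous and convex on $[0,\infty)^2$, and non-increasing in each variable.

We write $\|\cdot\|$ for the $\ell^2$ norm, and $\|\nabla g\|^2=-\langle g,\Delta g\rangle$ for the sum of the squared increments of $g$ over all edges. Let $G_d(v)=\int_0^\infty e^{t\Delta}(0,v)\,dt$ and $G=G_d(0)$, so that $G<\infty$ exactly when $d\ge3$. For $a\ge0$, put

$$\mu(a)=\sup_{g\in\ell^2(\mathbb Z^d),\ \|g\|=1}\big\{g(0)^2-a\|\nabla g\|^2\big\}.$$

This function is non-negative, continuous, convex and non-increasing, with $\mu(0)=1$. Moreover,

$$\mu(a)=0\iff a\ge G,\qquad \lim_{a\to\infty}\mu(a)=0,\qquad \mu\text{ is strictly decreasing on }[0,G).\tag{1.3}$$

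These facts are classical (see [5, Lemma 1.3]); a proof is included in Section 3.

**Theorem 1.2 ($\kappa$- and $\rho$-dependence).** Let $n,p\in\mathbb N$ and $\rho\ge0$.

(i) In every dimension, $\lim_{\kappa\downarrow0}\lambda_p^{(n)}(\kappa,\rho)=\lambda_p^{(n)}(0,\rho)=n\mu(\rho/p)$.

(ii) For $d\le2$, the map $\kappa\mapsto\lambda_p^{(n)}(\kappa,\rho)$ is strictly positive and strictly decreasing, and tends to $0$ at infinity.

(iii) For $d\ge3$, it vanishes on $[nG,\infty)$.

**Theorem 1.3 ($n$- and $p$-dependence).** Let $d\ge1$ and $\kappa,\rho\ge0$.

(i) For every $n$, $\lambda_p^{(n)}\to n\mu(\kappa/n)$ as $p\to\infty$.

(ii) If $p>\rho/G$, then $\lambda_p^{(n)}\to\infty$ as $n\to\infty$.

(iii) If $p\le\rho/G$, then $\lambda_p^{(n)}=0$ for every $n$.

For $d\ge3$, define

$$\kappa_p(\rho)=\min\{\kappa\ge0:\lambda_p^{(n)}(\kappa,\rho)=0\},\qquad \alpha_d=\frac{G}{2d\|G_d\|^2}.$$

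Here $\alpha_3=\alpha_4=0$, because $G_d\in\ell^2$ exactly when $d\ge5$. Let $\mu^{-1}$ be the inverse of $\mu:[0,G]\to[0,1]$, extended by $0$ on $(1,\infty)$.

**Theorem 1.4 (Critical $\kappa$'s).** Let $n,p\in\mathbb N$.

(i) For $d\ge3$, the function $\kappa_p$ is continuous, non-increasing and convex on $[0,\infty)$, and

$$\max\Big\{\frac n{2d}\,\mu(\rho/p),\ n\mu^{-1}(2d\rho/p)\Big\}\le\kappa_p(\rho)\le n\,(G-\rho/p)_+ .$$

(ii) For $d\ge5$, $\kappa_p(\rho)\ge n\big(G-\rho/(p\alpha_d)\big)_+$.

(iii) If $d\ge5$, $p\ge2$ and $\alpha_d>(p-1)/p$, then $\kappa_{p-1}(\rho)<\kappa_p(\rho)$ for $0<\rho<pG$.

The lower bound in (i) improves that of [3], which has $4d$ in place of $2d$. The next lemma makes the limit $\alpha_d\to1$ of [3] quantitative, and shows that (iii) applies whenever $d>4p$.

**Lemma 1.5.** For $d\ge3$, $\ 1-4/d\le\alpha_d\le1$.

**Corollary 1.6 (Intermittency).** Let $n\in\mathbb N$.

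(i) If $\rho>0$ and $\kappa<nG$, the system is $p$-intermittent for some $p\ge2$. If $\kappa\ge nG$, it is $p$-intermittent for no $p$.

(ii) Let $d\ge5$, $2\le q\le p$ and $\alpha_d>(p-1)/p$. The system is $q$-intermittent for $\kappa\in(\kappa_{q-1}(\rho),\kappa_q(\rho))$, and this interval is non-empty when $0<\rho<qG$.

The condition $\rho>0$ in (i) is not stated in [3], but it is necessary: for $\rho=0$, all the exponents equal $n\mu(\kappa/n)$.

### 1.5 Discussion

The proof has two parts. The first identifies $p\lambda_p$ with the top of the spectrum of an operator describing $p+n$ particles. After adding a constant, this operator is a non-negative nearest-neighbour matrix. Its $m$-th power contributes only polynomially many entries to the moment, which removes the need for truncation. That subexponential volume growth lets $\ell^2$ bounds control other norms is a known principle; see [11] and, for graphs, [1].

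The second part splits the operator into $np$ two-particle operators, and gives

$$\lambda_p^{(n)}(\kappa,\rho)\le n\,\mu\Big(\frac\kappa n+\frac\rho p\Big).$$

This one inequality supplies the upper bounds in Theorems 1.2–1.4, and trial functions supply the lower bounds. Such splittings are known in few-body physics as Hall–Post inequalities [8]. The gradient bound for a marginal that we use with it is a lattice form of the Hoffmann-Ostenhof inequality [9].

The variational formula, the time reversal, the trial function for Theorem 1.4(ii) and the deduction of Theorem 1.4(iii) come from [3]. The integration by parts behind Lemma 1.5 is of the kind used for Hardy inequalities on the torus, as in [7, Section 3.4]. No result of these papers is assumed.

We close with a complement that is not used in the proofs of the results above.

**Proposition 1.7.** Let $n\in\mathbb N$, $p\ge2$ and $\rho>0$.

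(i) In every dimension, the system is $p$-intermittent if and only if $\lambda_p>0$.

(ii) Theorem 1.4(iii) holds under the weaker condition $\alpha_d>1/p$. In particular, for $d\ge9$ the non-zero values $\kappa_p(\rho)$ are all distinct.

For $\rho>0$, part (i) gives the intermittency picture conjectured in [3]. Part (ii) gives the conjecture made there on the critical values, which must be restricted to the non-zero ones.

## 2 Proof of Theorem 1.1

For $x=(x_1,\dots,x_p)\in\mathbb Z^{dp}$ and $y=(y_1,\dots,y_n)\in\mathbb Z^{dn}$, let $I(x,y)=\sum_{j,k}\delta_0(x_j-y_k)$. The operator

$$\mathcal L=\kappa\sum_{j=1}^p\Delta_{x_j}+\rho\sum_{k=1}^n\Delta_{y_k}+I$$

is bounded and self-adjoint on $\ell^2(\mathbb Z^{dp}\times\mathbb Z^{dn})$. Put

$$Q(f)=\langle f,\mathcal Lf\rangle=\sum I f^2-\kappa\|\nabla_xf\|^2-\rho\|\nabla_yf\|^2,\qquad S=\sup_{\|f\|=1}Q(f).$$

From now on, $a=\kappa/n$ and $b=\rho/p$.

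**Step 1: Two-particle bounds.**

**Lemma 2.1.** For all unit vectors $g,h\in\ell^2(\mathbb Z^d)$,

$$\sum_z g(z)^2h(z)^2-a\|\nabla g\|^2-b\|\nabla h\|^2=\frac{Q(g^{\otimes p}\otimes h^{\otimes n})}{np}\le\frac S{np}\le\mu(a+b).\tag{2.1}$$

*Proof.* For any unit vector $f$,

$$Q(f)=\sum_{j=1}^p\sum_{k=1}^n\Big[\sum_{(x,y):\,x_j=y_k}f(x,y)^2-a\|\nabla_{x_j}f\|^2-b\|\nabla_{y_k}f\|^2\Big].$$

Taking $f=g^{\otimes p}\otimes h^{\otimes n}$ gives the equality in (2.1).

For general $f$, fix $j,k$ and let $m(z)$ be the $\ell^2$ norm of $f$ on the set $\{x_j-y_k=z\}$. Then $\|m\|=1$, and the first term in the bracket is $m(0)^2$. Let $e$ be a coordinate vector. Moving $x_j$ by $e$, or $y_k$ by $-e$, maps $\{x_j-y_k=z\}$ bijectively onto $\{x_j-y_k=z+e\}$. The triangle inequality on each of these sets therefore gives

$$\|\nabla m\|\le\|\nabla_{x_j}f\|,\qquad\|\nabla m\|\le\|\nabla_{y_k}f\|.$$

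So each bracket is at most $m(0)^2-(a+b)\|\nabla m\|^2\le\mu(a+b)$. ∎

**Step 2: Variational representation.** If $\kappa=\rho=0$, then $u(v,t)=e^{nt\delta_0(v)}$. The limit (1.2) then exists for every $v$, and equals $n=S/p$ for $v=0$. The other cases are covered by the following statement.

**Proposition 2.2.** If $(\kappa,\rho)\ne(0,0)$, then for every $v$ the limit (1.2) exists and equals $S/p$.

*Proof.* Write $M_t=\mathbb E[u(v,t)^p]$ and $\mathbf v=(v,\dots,v)\in\mathbb Z^{dp}$. By (1.1), $M_t$ is the expectation of $\exp\int_0^tI(X(s),Y(t-s))\,ds$, where $Y=(Y_1,\dots,Y_n)$ and $X$ now consists of $p$ independent walks started at $v$.

The jump rates of $Y$ are symmetric, so the reversed path $(Y(t-s))_{s\le t}$ has law $\sum_y\mathbb P_y(\,\cdot\,;Y(t)=0)$. The Feynman–Kac formula for the pair $(X,Y)$ thus yields

$$M_t=\sum_{x,y}e^{t\mathcal L}\big((\mathbf v,y),(x,0)\big).\tag{2.2}$$

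Let $c=2d(p\kappa+n\rho)$. The symmetric matrix $A=\mathcal L+c$ has non-negative entries, and hence so does $e^{t\mathcal L}=e^{-ct}e^{tA}$.

*Upper bound.* Since $|\langle f,Af\rangle|\le\langle|f|,A|f|\rangle$, we have $\|A\|\le S+c$. Since $A$ links only equal or neighbouring sites, $A^m((\mathbf v,y),(x,0))$ vanishes unless $|x-\mathbf v|_\infty\le m$ and $|y|_\infty\le m$. This leaves at most $(2m+1)^{d(p+n)}$ entries, each bounded by $\|A\|^m$. Expanding $e^{tA}$ in (2.2), we get

$$M_t\le e^{-ct}\sum_{m\ge0}\frac{t^m(S+c)^m}{m!}\,(2m+1)^{d(p+n)}.$$

The right side is $e^{tS}$ times a polynomial in $t$. Hence $\limsup_{t\to\infty} t^{-1}\log M_t\le S$.

*Lower bound.* Let $o=(\mathbf v,0)$. Keeping one term of (2.2) gives $M_t\ge e^{t\mathcal L}(o,o)$. The non-negative function $\psi=e^{\mathcal L}\delta_o$ is strictly positive at every site that $(X,Y)$ can reach from $o$. If a unit vector $f$ is supported on finitely many such sites, then $|f|\le C\psi$ for some $C$, and so

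$$C^2M_{t+2}\ge C^2\langle\psi,e^{t\mathcal L}\psi\rangle\ge\langle f,e^{t\mathcal L}f\rangle\ge e^{tQ(f)}.$$

The last step is Jensen's inequality for the spectral measure of $f$. Thus $\liminf_{t\to\infty} t^{-1}\log M_t\ge Q(f)$. It remains to see that such $f$ bring $Q(f)$ arbitrarily close to $S$.

- If $\kappa,\rho>0$, every site can be reached, and finitely supported functions are dense.
- If $\kappa=0<\rho$, take $f=\delta_v^{\otimes p}\otimes h^{\otimes n}$ with $h$ finitely supported. By (2.1), the supremum of $Q(f)$ over such $h$ is $np\,\mu(b)\ge S$.
- If $\rho=0<\kappa$, take $f=g^{\otimes p}\otimes\delta_0^{\otimes n}$ in the same way, which gives $np\,\mu(a)\ge S$. ∎

**Step 3: Properties of $\lambda_p$.** For a unit vector $f$, the quantity $Q(f)$ is affine in $(\kappa,\rho)$, with slopes in $[-4dp,0]$ and $[-4dn,0]$. Its supremum $S=p\lambda_p$ is therefore convex, Lipschitz and non-increasing in each variable. This completes the proof of Theorem 1.1. ∎

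## 3 Proof of Theorems 1.2–1.3

We first check the properties of $\mu$. Convexity, continuity and monotonicity follow as in Step 3. Normalized indicators of large boxes have $\|\nabla g\|\to0$, so $\mu\ge0$.

For $s>0$, let $B=s-a\Delta$. The Cauchy–Schwarz inequality gives $g(0)^2\le B^{-1}(0,0)\langle g,Bg\rangle$, with equality for $g=B^{-1}\delta_0$. Hence

$$\mu(a)\le s\iff B^{-1}(0,0)=\int_0^\infty e^{-st}\,e^{at\Delta}(0,0)\,dt\le1.$$

The integral increases to $G/a$ as $s\downarrow0$, and tends to $0$ as $a\to\infty$. This proves the first two claims in (1.3). The third holds because a non-negative convex function that tends to $0$ at infinity is strictly decreasing wherever it is positive.

Now take $h=\delta_0$ or $g=\delta_0$ in (2.1), and optimize over the other function. Since $\|\nabla\delta_0\|^2=2d$ and $S=p\lambda_p$, we obtain

$$\max\big\{\mu(a)-2db,\ \mu(b)-2da\big\}\le\frac{\lambda_p^{(n)}(\kappa,\rho)}n\le\mu(a+b),\qquad a=\frac\kappa n,\quad b=\frac\rho p.\tag{3.1}$$

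### 3.1 Proof of Theorem 1.2

**Proof of (i).** At $a=0$, both sides of (3.1) equal $\mu(b)$. The limit follows by continuity.

**Proof of (ii).** For $n=p=1$, take $f(x,y)=g(x-y)h(y)$ with unit vectors $g,h$. Then

$$\|f\|=1,\qquad\sum If^2=g(0)^2,\qquad\|\nabla_xf\|=\|\nabla g\|,\qquad\|\nabla_yf\|\le\|\nabla g\|+\|\nabla h\|.$$

Letting $\|\nabla h\|\to0$ and optimizing over $g$ gives $\lambda_1^{(1)}\ge\mu(\kappa+\rho)$; equality holds and is due to [4]. As $G=\infty$, it follows that $\lambda_p^{(n)}\ge\lambda_1^{(1)}>0$. By (3.1), $\lambda_p^{(n)}\to0$ as $\kappa\to\infty$, and convexity then gives strict monotonicity.

**Proof of (iii).** If $\kappa\ge nG$, then $\mu(a+b)=0$ in (3.1). ∎

### 3.2 Proof of Theorem 1.3

**Proof of (i).** As $p\to\infty$ we have $b\to0$, so (3.1) gives $\lambda_p^{(n)}/n\to\mu(a)$.

**Proof of (ii).** As $n\to\infty$ we have $a\to0$, so $\lambda_p^{(n)}/n\to\mu(b)$. This limit is positive because $b<G$.

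**Proof of (iii).** Here $b\ge G$, so $\mu(a+b)=0$. ∎

## 4 Proof of Theorem 1.4

**Proof of (i).** By (3.1), $\lambda_p=0$ whenever $a+b\ge G$. This is the upper bound. At $\kappa=\kappa_p(\rho)$ we have $\lambda_p=0$, so (3.1) gives $\mu(b)\le2da$ and $\mu(a)\le2db$. These are the two lower bounds.

The epigraph of $\kappa_p$ is the set $\{\lambda_p\le0\}$. By Theorem 1.1, this set is closed, convex and stable under increasing $\rho$. Hence $\kappa_p$ is lower semicontinuous, convex and non-increasing. Being finite and convex, it is continuous on $(0,\infty)$. Monotonicity and lower semicontinuity give continuity at $0$.

**Proof of (ii).** Since $-\Delta G_d=\delta_0$, we have $\|\nabla G_d\|^2=G$. At $\kappa=\kappa_p(\rho)$, apply (2.1) with $g=G_d/\|G_d\|$ and $h=\delta_0$:

$$\frac{G^2-aG}{\|G_d\|^2}-2db\le0.$$

This says that $a\ge G-b/\alpha_d$.

**Proof of (iii).** If $(p-1)G\le\rho<pG$, then $\kappa_{p-1}(\rho)=0<\kappa_p(\rho)$ by (i). If $0<\rho<(p-1)G$, then (i) and (ii) give

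$$\kappa_{p-1}(\rho)\le n\Big(G-\frac\rho{p-1}\Big)<n\Big(G-\frac\rho{p\alpha_d}\Big)\le\kappa_p(\rho).\qquad∎$$

## 5 Proof of Corollary 1.6

**Proof of (i).** If $\rho>0$ and $\kappa<nG$, then (3.1), (1.3) and Theorem 1.3(i) give

$$\lambda_1\le n\mu(\kappa/n+\rho)<n\mu(\kappa/n)=\lim_{p\to\infty}\lambda_p .$$

So the sequence $(\lambda_p)$ is not constant. If $\kappa\ge nG$, all its terms vanish.

**Proof of (ii).** On the given interval, $\lambda_{q-1}=0<\lambda_q$. The interval is non-empty by Theorem 1.4(iii), since $\alpha_d>(q-1)/q$. ∎

## Appendix A: Proof of Lemma 1.5

We may assume $d\ge5$. Let $\varphi(\theta)=\sum_{i=1}^d(1-\cos\theta_i)$, and let $\int$ denote the average over the torus $(\mathbb R/2\pi\mathbb Z)^d$. The Fourier transform of $G_d$ is $1/(2\varphi)$, so

$$G=\tfrac12\int\varphi^{-1},\qquad\|G_d\|^2=\tfrac14\int\varphi^{-2}<\infty,\qquad\alpha_d=\frac{\int\varphi^{-1}}{d\int\varphi^{-2}}.$$

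We have $\sum_i\partial_i^2\varphi=d-\varphi$ and $\sum_i(\partial_i\varphi)^2=\sum_i\sin^2\theta_i\le2\varphi$. For $\varepsilon>0$, integration by parts gives

$$\int\frac{d-\varphi}{(\varphi+\varepsilon)^2}=2\int\frac{\sum_i(\partial_i\varphi)^2}{(\varphi+\varepsilon)^3}\in\Big[0,\ 4\int\varphi^{-2}\Big].$$

Let $\varepsilon\downarrow0$ by dominated convergence, and divide by $d\int\varphi^{-2}$. The result is $0\le1-\alpha_d\le4/d$. ∎

## Appendix B: Proof of Proposition 1.7

**Proof of (i).** Since $\lambda_{p-1}\ge0$, it suffices to show that $\lambda_p=\lambda_{p-1}$ implies $\lambda_p=0$. As in [4], we reduce to $p=2$ by convexity. The Cauchy–Schwarz inequality gives

$$2q\lambda_q\le(q-1)\lambda_{q-1}+(q+1)\lambda_{q+1},\qquad q\ge2.$$

So $\lambda_{q+1}=\lambda_q$ forces $\lambda_q=\lambda_{q-1}$, and $\lambda_p=\lambda_{p-1}$ forces $\lambda_1=\dots=\lambda_p$.

Write $Q_1,Q_2$ for the form $Q$ with $p=1,2$. Let $f$ be a nowhere vanishing unit vector on $\mathbb Z^d\times\mathbb Z^{dn}$; such vectors are dense in the unit sphere. Put

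$$\phi(y)=\|f(\cdot,y)\|,\qquad F(x_1,x_2,y)=\frac{f(x_1,y)f(x_2,y)}{\phi(y)}.$$

This product, without the factor $1/\phi$, is used in [3] when $f$ is an eigenfunction. The normalization lets us dispense with that assumption. It gives $\|F\|=1$, and makes the potential and $x$-gradient terms of $Q_2(F)$ exactly twice those of $Q_1(f)$.

For an edge $\{y,y'\}$ of $\mathbb Z^{dn}$, set $w=\phi(y)^2+\phi(y')^2$ and $r=\langle f(\cdot,y),f(\cdot,y')\rangle$. The edge contributes $\eta=w-2r$ to $\|\nabla_yf\|^2$. Its contribution to $\|\nabla_yF\|^2$ is

$$w-\frac{2r^2}{\phi(y)\phi(y')}\le w-\frac{4r^2}w=2\eta-\frac{\eta^2}w.$$

Summed over all edges, $w$ gives $2dn$. Hence $\sum\eta^2/w\ge\|\nabla_yf\|^4/(2dn)$ by Cauchy–Schwarz, and

$$2\lambda_2\ge Q_2(F)\ge2Q_1(f)+\frac\rho{2dn}\|\nabla_yf\|^4.$$

If $\lambda_2=\lambda_1$, then $\|\nabla_yf\|\to0$ along a maximizing sequence for $Q_1$. Using that sequence with any $\rho'$ in place of $\rho$, we find

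$$\lambda_1(\kappa,\rho)\le\lambda_1(\kappa,\rho')\le n\mu(\rho').$$

Letting $\rho'\to\infty$ gives $\lambda_1=0$.

**Proof of (ii).** Let $0<\rho<pG$ and $\kappa=\kappa_p(\rho)>0$. If $\rho\ge G$, then $\kappa_1(\rho)=0$. Otherwise, Theorem 1.4 and $p\alpha_d>1$ give

$$\kappa_1(\rho)\le n(G-\rho)<n\big(G-\rho/(p\alpha_d)\big)\le\kappa .$$

In both cases $\kappa_1(\rho)<\kappa$. By continuity, there is $\beta>1$ with $\kappa_1(\rho/\beta)\le\kappa/\beta$.

Let $u_\gamma=u_\gamma(0,t)$ be the solution with potential $\gamma\xi$. By a time change, its $q$-th exponent is $\gamma\lambda_q(\kappa/\gamma,\rho/\gamma)$. Thus both $\mathbb E[u_\beta]$ and $\mathbb E[u_1^p]$ grow subexponentially.

Put $q=p-1$ and $\theta=1/q$, so that $q=\theta+(1-\theta)p$. Define $\gamma>1$ by $q\gamma=\theta\beta+(1-\theta)p$. Hölder's inequality, applied first in (1.1) and then to $\mathbb E$, gives

$$u_\gamma^q\le u_\beta^{\theta}\,u_1^{(1-\theta)p},\qquad\mathbb E[u_\gamma^q]\le\mathbb E[u_\beta]^\theta\,\mathbb E[u_1^p]^{1-\theta}.$$

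Hence $\lambda_q(\kappa/\gamma,\rho/\gamma)=0$, and therefore

$$\kappa_{p-1}(\rho)\le\kappa_{p-1}(\rho/\gamma)\le\kappa/\gamma<\kappa_p(\rho).$$

For $d\ge9$, Lemma 1.5 gives $\alpha_d>1/2$, so the argument applies to every $p\ge2$ with $\kappa_p(\rho)>0$. ∎
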